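\documentclass{amsart}
\usepackage{amssymb}
\title{On a Question of Erd\H os: Tur\'an's Theorem in Dense Host Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{question}[proposition]{Question}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}
\begin{abstract}
  Erd\H os asked which graphs have a largest triangle-free subgraph
  that is bipartite. We consider the corresponding question for all
  cliques: how large must the minimum degree of an $n$-vertex graph
  $G$ be to ensure that its largest $K_{r+1}$-free subgraphs are
  $r$-partite? The threshold was known to lie between $(1-O(1/r))n$
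  and $(1-\Omega(1/r^2))n$.

  We show that it is $(1-\Theta(1/r))n$. For all $n$ and $r$, minimum
  degree $(1-\frac{1}{14r})n$ suffices, while the denominator $14r$
  cannot be replaced by anything smaller than $3r-2$. We also prove a
  stability version, and extend the result to every forbidden graph of
  chromatic number $r+1$.
\end{abstract}
\maketitle

\section{Introduction}
For graphs $G$ and $L$, let $\ex(G,L)$ denote the largest number of
edges in an $L$-free subgraph of $G$. For $r \geq 2$, let $p_r(G)$
denote the largest number of edges in an $r$-partite subgraph of
$G$. Always $p_r(G) \leq \ex(G,K_{r+1})$, and Tur\'an's Theorem says
that equality holds when $G$ is complete.

When $r=2$, the complementary parameters are $\tau_1(G)$ and
$\tau_{\mathrm B}(G)$, the numbers of edges that must be deleted to
make $G$ triangle-free and bipartite, respectively.
Puleo~\cite{Puleo} approached a conjecture of Erd\H os, Gallai, and
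Tuza on $\tau_1$ by passing to $\tau_{\mathrm B}$, and Norin and
Sun~\cite{NS} later proved the conjecture in this stronger form. As
Puleo recalls, Erd\H os~\cite{Erdos} had asked when the two parameters
agree. We study the minimum degree version of this question for
arbitrary $r$.
\begin{question}\label{q:main}
  What is the infimum $\rho_r$ of the numbers $\rho$ such that, for
  all large $n$, every $n$-vertex graph $G$ with
  $\delta(G) \geq \rho n$ satisfies $\ex(G,K_{r+1}) = p_r(G)$?
\end{question}
Bondy, Shen, Thomass\'e, and Thomassen~\cite{BSTT} proved that
$\rho_2 \leq 0.85$, and Balogh, Keevash, and Sudakov~\cite{BKS} proved
that $3/4 \leq \rho_2 < 0.791$. Alon, Shapira, and Sudakov~\cite{ASS}
showed that $\rho_r < 1$ for every $r$. They proved a similar result
for any forbidden graph $L$ with $\chi(L) \geq 3$, under a degree
condition depending on $L$, and used it to show that edge-deletion
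problems are hard to approximate. For $r \geq 3$, the best general
bounds that we know of are those of Qian, Xie, and Ge~\cite{QXG}:
\begin{equation}\label{eq:old}
  1 - \frac{3}{3r+2} \leq \rho_r \leq 1 - \frac{3}{4(r-1)(3r-1)}.
\end{equation}

The upper bound in \eqref{eq:old} rests on the
Andr\'asfai--Erd\H os--S\'os Theorem~\cite{AES}, which says that a
$K_{r+1}$-free graph with minimum degree above $(1-\frac{3}{3r-1})n$
is $r$-partite. This degree is within $O(n/r^2)$ of the degree of the
Tur\'an graph. When each vertex of $G$ may miss $\Theta(n/r)$ others,
the largest $K_{r+1}$-free subgraphs of $G$ can lie far outside that
range.

We determine the order of magnitude of $1-\rho_r$ by proving that
\begin{equation}\label{eq:new}
  1 - \frac{1}{3r-2} \leq \rho_r \leq 1 - \frac{1}{14r}
  \qquad\text{for all $r \geq 2$.}
\end{equation}
This improves the upper bound in \eqref{eq:old} for $r \geq 5$ and the
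lower bound for $r \geq 3$. We do not determine the best constant.

Section~\ref{sec:local} contains the main result: for all $n$ and $r$,
if $\delta(G) \geq (1-\frac{1}{14r})n$, then \emph{every} largest
$K_{r+1}$-free subgraph of $G$ is $r$-partite. The proof does not use
the Andr\'asfai--Erd\H os--S\'os Theorem. In
Section~\ref{sec:stable}, we deduce a stability theorem whose constant
does not depend on $r$, and we obtain the Alon--Shapira--Sudakov
theorem under the condition $\delta(G) \geq (1-\frac{1}{15r})n$, for
every $L$ of chromatic number $r+1$. In Section~\ref{sec:lower}, we
prove the lower bound in \eqref{eq:new} in a slightly stronger form.

\section{Local Replacements}\label{sec:local}
The goal of this section is a weighted version of the main result. We
will work in the complement of an extremal graph, which has
independence number at most $r$. Three local modifications will show
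that its vertex set splits into large cliques, and an independent
transversal will show that there are at most $r$ of them.

The first modification is Zykov's symmetrization~\cite{Zykov}. The
other two come from Erd\H os's proof of Tur\'an's
Theorem~\cite{Erdos70}, which F\"uredi~\cite{Furedi} used to prove
stability. Grouping vertices by their common neighborhoods is familiar
from the work of Reed~\cite{Reed}, and independent transversals of
large cliques were used in a different setting by King~\cite{King}.

Let $V$ be a set of $n$ vertices. A \emph{weighting} assigns a number
$w(uv) \in [0,1]$ to each pair of distinct vertices, and the weight of
a graph on $V$ is the total weight of its edges. We put $w(vv) = 0$
and $w(v,S) = \sum_{u \in S} w(uv)$. Call $w$ \emph{$r$-dense} if
\[ w(v,S) \geq \tfrac{13}{14}\sizeof{S}
   \qquad\text{whenever $v \in V$, $S \subseteq V$, and
   $\sizeof{S} \geq n/r$.} \]

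For the next five lemmas, fix an $r$-dense weighting $w$, and let $B$
have minimum weight among the graphs on $V$ with independence number
at most $r$. Write $N[v]$ for the closed neighborhood of $v$ in $B$,
and put $d(v) = \sizeof{N[v]}$. Define the real number $D$ by
\[ \max_{v \in V} d(v) = 14D. \]
The closed neighborhoods of the vertices in a maximal independent set
cover $V$, so $14D \geq n/r$. Let $f(v,S) = \sizeof{S} - w(v,S)$. This
quantity is nonnegative and additive in $S$, so by enlarging $S$ to a
set of size $14D$ we see that
\begin{equation}\label{eq:f}
  f(v,S) \leq D \qquad\text{whenever $\sizeof{S} \leq 14D$.}
\end{equation}

\begin{lemma}\label{lem:degree}
  Every vertex $v$ satisfies $13D \leq d(v) \leq 14D$.
\end{lemma}
\begin{proof}
  Choose $u$ with $d(u) = 14D$, and let $v \neq u$. Delete the edges
  at $u$, and then join $u$ to every vertex of $N[v] \setminus \{u\}$.
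  If an independent set of the new graph contains $u$, then replacing
  $u$ by $v$ gives an independent set of $B$ of the same size. Thus
  the new graph has independence number at most $r$. The deleted edges
  have weight at least $13D$ by \eqref{eq:f}, and the added edges have
  weight at most $d(v)$. The choice of $B$ gives $d(v) \geq 13D$.\end{proof}

If $I$ is independent in $B$ and $X = \bigcup_{v \in I} N[v]$, then
$B - X$ has independence number at most $r - \sizeof{I}$. We may
therefore delete all edges meeting $X$ and then cover $X$ by
$\sizeof{I}$ new cliques, and the resulting graph still has
independence number at most $r$. We call this \emph{rebuilding at
$I$}. By the choice of $B$, rebuilding cannot decrease the weight.

\begin{lemma}\label{lem:nonedge}
  If $u$ and $v$ are distinct and nonadjacent in $B$, then
  \[ \sizeof{N[u] \cap N[v]} \leq 4D. \]
\end{lemma}
\begin{proof}
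  Let $X = N[u] \cup N[v]$, and rebuild at $\{u,v\}$ using two
  disjoint cliques whose sizes differ by at most $1$. The added edges
  have weight at most $\sizeof{X}^2/4$. By \eqref{eq:f} and
  Lemma~\ref{lem:degree}, the deleted edges have weight at least
  \[ \frac12 \sum_{y \in X} w(y,N[y]) \geq 6D\sizeof{X}. \]
  Hence $\sizeof{X} \geq 24D$, while $d(u) + d(v) \leq 28D$.
\end{proof}

Let $\mu(v)$ be the number of unordered pairs of distinct nonadjacent
vertices in $N[v]$.
\begin{lemma}\label{lem:missing}
  Every vertex $v$ satisfies
  \begin{equation}\label{eq:missing}
    \mu(v) \leq \sum_{y \in N[v]}
    \bigl[ d(v) - d(y) + f(y, N[y] \setminus N[v]) \bigr].
  \end{equation}
  Moreover, each summand is at most $d(v) - 12D \leq 2D$.
\end{lemma}
\begin{proof}
  The net effect of rebuilding at $\{v\}$ is to add $\mu(v)$ edges and
  to delete the edges leaving $N[v]$. Thus
  \[ \sum_{y \in N[v]} \bigl[ \sizeof{N[y] \setminus N[v]}
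     - f(y, N[y] \setminus N[v]) \bigr] \leq \mu(v). \]
  Substituting
  \[ \sizeof{N[y] \setminus N[v]} = d(y) - d(v) + \sizeof{N[v] \setminus N[y]} \]
  and using $\sum_{y \in N[v]} \sizeof{N[v] \setminus N[y]} = 2\mu(v)$
  gives \eqref{eq:missing}. The bound on the summands follows from
  \eqref{eq:f} and Lemma~\ref{lem:degree}.
\end{proof}

Lemma~\ref{lem:missing} says that every neighborhood is close to a
clique. Since degrees are bounded, this prevents two neighborhoods
from overlapping by an intermediate amount.
\begin{lemma}\label{lem:gap}
  For any vertices $u$ and $v$, either
  $\sizeof{N[u] \cap N[v]} < 5.2D$ or
  $\sizeof{N[u] \cap N[v]} > 10.8D$.
\end{lemma}
\begin{proof}
  Let $C = N[u] \cap N[v]$, let $X = N[u] \cup N[v]$, and let
  $c = \sizeof{C}$. We have
  \begin{equation}\label{eq:count}
    \sum_{y \in C} \sizeof{X \setminus N[y]} \leq \mu(u) + \mu(v),
  \end{equation}
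  since a nonadjacent pair inside $C$ is counted twice on each side,
  and a nonadjacent pair between $C$ and $X \setminus C$ is counted
  once on each side.

  Bound the right side of \eqref{eq:count} using \eqref{eq:missing}.
  A vertex $y \in C$ contributes exactly
  \[ d(u) + d(v) - c - d(y) + \sizeof{N[y] \setminus X} \]
  to the left side. Since
  \begin{align*}
    f(y, N[y] \setminus N[u]) + f(y, N[y] \setminus N[v])
    &\leq f(y,N[y]) + f(y, N[y] \setminus X) \\
    &\leq D + \sizeof{N[y] \setminus X},
  \end{align*}
  it contributes at most
  \[ d(u) + d(v) - 2d(y) + D + \sizeof{N[y] \setminus X} \]
  to the right side. The first contribution minus the second is at
  least $d(y) - c - D \geq 12D - c$. Each of the at most $28D - 2c$
  vertices of $X \setminus C$ contributes at most $2D$ to the right
  side. Therefore
  \[ c(12D - c) \leq 2D(28D - 2c). \]
  This rearranges to $(c - 8D)^2 \geq 8D^2$, and $\sqrt8 > 2.8$.
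\end{proof}

\begin{lemma}\label{lem:cliques}
  The set $V$ can be partitioned into cliques of $B$, each having more
  than $9.8D$ vertices.
\end{lemma}
\begin{proof}
  Write $u \approx v$ if $\sizeof{N[u] \cap N[v]} > 10.8D$. This
  relation is symmetric, and it is reflexive by
  Lemma~\ref{lem:degree}. If $u \approx v$ and $v \approx u'$, then
  \[ \sizeof{N[u] \cap N[u']} > 21.6D - d(v) \geq 7.6D, \]
  so $u \approx u'$ by Lemma~\ref{lem:gap}. Thus $\approx$ is an
  equivalence relation, and its classes are cliques by
  Lemma~\ref{lem:nonedge}.

  Let $K$ be the class of $v$. Put $d = d(v)$, $g = 5.2D$, and
  $x = \max\{\sizeof{K}, g\}$. The set $T = N[v] \setminus K$ has at
  least $d - x$ vertices. By Lemma~\ref{lem:gap}, each $y \in T$
  satisfies
  \[ \sizeof{N[v] \setminus N[y]} \geq d - g \qquad\text{and}\qquad
     \sizeof{K \setminus N[y]} \geq x - g. \]
  Count the ordered nonadjacent pairs in $N[v]$ that start in $T$,
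  together with those that start in $K$ and end in $T$. This gives
  \[ 2\mu(v) \geq (d-x)\bigl[(d-g) + (x-g)\bigr] = (d-g)^2 - (x-g)^2. \]
  Lemma~\ref{lem:missing} gives $\mu(v) \leq d(d - 12D)$, so
  \[ (x-g)^2 \geq -d^2 + 13.6Dd + 27.04D^2. \]
  The right side is decreasing for $13D \leq d \leq 14D$, and at
  $d = 14D$ it equals $21.44D^2 > (4.6D)^2$. Hence $x > 9.8D$, and in
  particular $x = \sizeof{K}$.
\end{proof}

Given a partition of the vertices of a graph into nonempty classes, an
\emph{independent transversal} is an independent set with exactly one
vertex in each class. Haxell's Theorem~\cite{Haxell} states that if
the graph has maximum degree $\Delta$ and every class has at least
$2\Delta$ vertices, then an independent transversal exists.

\begin{theorem}\label{thm:weighted}
  If $w$ is an $r$-dense weighting, then every $K_{r+1}$-free graph of
  maximum weight is $r$-partite.
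\end{theorem}
\begin{proof}
  Let $H$ be such a graph. Its complement $B$ has minimum weight among
  the graphs with independence number at most $r$, so the preceding
  lemmas apply. In the partition given by Lemma~\ref{lem:cliques},
  each vertex has fewer than $14D - 9.8D = 4.2D$ neighbors in $B$
  outside its own class. Apply Haxell's Theorem to the graph formed by
  the edges of $B$ between different classes. The resulting
  transversal is independent in $B$, so there are at most $r$ classes.
  Each class is independent in $H$.
\end{proof}

\begin{corollary}\label{cor:main}
  If $G$ is an $n$-vertex graph with
  \[ \delta(G) \geq \left(1 - \frac{1}{14r}\right)n, \]
  then every largest $K_{r+1}$-free subgraph of $G$ is $r$-partite. In
  particular, $\ex(G,K_{r+1}) = p_r(G)$.
\end{corollary}
\begin{proof}
  Give weight $1$ to the edges of $G$ and weight $0$ to all other
  pairs. When $\sizeof{S} \geq n/r$, we have
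  $\sizeof{S} - w(v,S) \leq n - \delta(G) \leq \sizeof{S}/14$, so $w$
  is $r$-dense. A largest $K_{r+1}$-free subgraph of $G$ is a
  $K_{r+1}$-free graph of maximum weight.
\end{proof}

The proof uses the minimality of $B$ only against $O(n^2)$ explicit
modifications. In the setting of Corollary~\ref{cor:main}, local
search therefore turns any $K_{r+1}$-free subgraph of $G$ into an
$r$-partite subgraph with at least as many edges, in time bounded by a
polynomial in $n$ that does not depend on $r$.

\section{Stability and Other Forbidden Graphs}\label{sec:stable}
We now draw two consequences of Theorem~\ref{thm:weighted}.
F\"uredi~\cite{Furedi} proved that an $n$-vertex $K_{r+1}$-free graph
with $p_r(K_n) - t$ edges can be made $r$-partite by deleting at most
$t$ edges. Up to a constant factor, the same holds in dense host
graphs.

\begin{corollary}\label{cor:stable}
  Let $0 < \eps < 1/14$, and let $G$ be an $n$-vertex graph with
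  $\delta(G) \geq n - (\frac{1}{14} - \eps)\frac{n}{r}$. If $H$ is a
  $K_{r+1}$-free subgraph of $G$ with at least $p_r(G) - t$ edges,
  then $H$ can be made $r$-partite by deleting at most $t/\eps$ edges.
\end{corollary}
\begin{proof}
  Give weight $1$ to the edges of $H$, weight $1-\eps$ to the other
  edges of $G$, and weight $0$ to all remaining pairs. Since
  $\sizeof{S} - w(v,S) \leq n - \delta(G) + \eps\sizeof{S}$, this
  weighting is $r$-dense. By Theorem~\ref{thm:weighted}, some
  $r$-partite subgraph $P$ of $G$ weighs at least as much as $H$. Put
  $a = \sizeof{E(H) \setminus E(P)}$ and
  $b = \sizeof{E(P) \setminus E(H)}$. Comparing weights gives
  $a \leq (1-\eps)b$, and comparing sizes gives $b - a \leq t$. Hence
  $a \leq b \leq t/\eps$.
\end{proof}

Next we replace $K_{r+1}$ by an arbitrary graph, following the
stability method of Simonovits~\cite{Simonovits}. The form of the
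error term is taken from Allen~\cite{Allen}. Write $\ex(n,M)$ for
$\ex(K_n,M)$, and write $K_r(\ell)$ for the complete $r$-partite graph
with parts of size $\ell$. We need three known results.
\begin{enumerate}
\item[(A)] (Erd\H os--Frankl--R\"odl~\cite{EFR}.) For fixed $L$ with
  $\chi(L) = r+1$, every $n$-vertex $L$-free graph can be made
  $K_{r+1}$-free by deleting $o(n^2)$ edges.
\item[(B)] (Wanless--Wood~\cite{WW}.) If a graph of maximum degree at
  most $D$ is partitioned into $k$ classes of size at least $4D$, then
  it has at least $(2D)^k$ independent transversals.
\item[(C)] (Erd\H os--Simonovits~\cite{ES}.) For fixed $r$ and $\ell$,
  an $r$-partite $r$-uniform hypergraph with at most $n$ vertices and
  $\Omega(n^r)$ edges contains $\Omega(n^{r\ell})$ complete
  $r$-partite subhypergraphs with $\ell$ vertices in each part.
\end{enumerate}

\begin{theorem}\label{thm:general}
  Let $L$ be a graph with $\chi(L) = r+1 \geq 3$, and let $M$ be
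  obtained from $L$ by deleting $r-1$ independent sets. For
  sufficiently large $n$, if $G$ is an $n$-vertex graph with
  $\delta(G) \geq (1-\frac{1}{15r})n$, then every largest $L$-free
  subgraph of $G$ can be made $r$-partite by deleting at most
  $C_L\ex(n,M)$ edges, where $C_L$ depends only on $L$.

  In particular, if $L$ has an edge whose deletion lowers its
  chromatic number, then every largest $L$-free subgraph of $G$ is
  $r$-partite.
\end{theorem}
\begin{proof}
  The second assertion follows from the first, since in that case we
  may choose $M$ to have exactly one edge, so that $\ex(n,M) = 0$.

  Let $H$ be a largest $L$-free spanning subgraph of $G$, let
  $\ell = \sizeof{V(L)}$, and let $D = n/(15r)$. Implied constants
  depend only on $L$. Each vertex has at most $D$ nonneighbors in $G$,
  where a vertex counts as its own nonneighbor.

  Since $\sizeof{E(H)} \geq p_r(G)$, applying (A) and then
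  Corollary~\ref{cor:stable} with $\eps = 1/210$ gives a partition
  $V_1, \ldots, V_r$ of $V(G)$ with only $o(n^2)$ edges of $H$ inside
  the parts. Thus $H$ has at least $p_r(G) - o(n^2)$ crossing edges,
  and so it contains all but $o(n^2)$ of the crossing edges of $G$.

  Let $V_1$ be a smallest part, and put $x = \sizeof{V_1}$. If
  $\sizeof{V_i} \geq x + D + 2k$, then moving $k$ vertices from $V_i$
  to $V_1$ increases the number of crossing edges of $G$ by at least
  $k^2$, so $k = o(n)$. Since some part has at least $15D$ vertices,
  we obtain
  \[ x \geq 14D - o(n) \qquad\text{and}\qquad
     x \leq \sizeof{V_i} \leq x + D + o(n) \quad\text{for all $i$.} \]

  \emph{Claim.} Suppose that $U_i \subseteq V_i$ for each $i$, that
  one of these sets has size at least $D/4$, and that all the others
  have size at least $5D$. Then $H$ contains $\Omega(n^{r\ell})$
  copies of $K_r(\ell)$ whose $i$th part lies in $U_i$.

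  To see this, choose any vertex of the exceptional set. It has at
  least $4D$ neighbors in $G$ in each of the other sets, so (B),
  applied in the complement of $G$, extends it to at least
  $(2D)^{r-1}$ cliques of $G$ with one vertex in each $U_i$. This
  gives $\Omega(n^r)$ such cliques in all, and only $o(n^r)$ of them
  use an edge outside $H$. The claim now follows from (C).
  \medskip

  From now on, neighbors are taken in $H$. Call a vertex
  \emph{typical} if it meets fewer than $D/2$ crossing edges of
  $E(G) \setminus E(H)$; all but $o(n)$ vertices are typical. Let $Z$
  be the set of vertices meeting more than $x + 2D$ edges of
  $E(G) \setminus E(H)$. No vertex of $Z$ is typical, so
  $\sizeof{Z} = o(n)$.

  A vertex $z \notin Z$ has at most $x + 3D$ nonneighbors. Let
  $V_{i(z)}$ be a part containing the largest number of them. In each
  other part, $z$ has at least $x - (x+3D)/2 \geq 5D$ neighbors. Let
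  $Z'$ be the set of vertices $z \notin Z$ that have at least $D/4$
  neighbors in $V_{i(z)}$. By the claim, the neighborhood of each
  vertex of $Z'$ contains $\Omega(n^{r\ell})$ copies of $K_r(\ell)$.
  Since $H$ is $L$-free, no copy has $\ell$ common neighbors, so
  $\sizeof{Z'} = O(1)$.

  The graph $M$ has at least one edge, since $\chi(L) = r+1$. If it
  has exactly one, then deleting a suitable vertex makes $L$
  $r$-colorable, and so $Z' = \emptyset$. Otherwise, either a maximum
  matching or a spanning star of $K_n$ is $M$-free, so
  $\ex(n,M) \geq \lfloor n/2 \rfloor$. In both cases, $O(\ex(n,M))$
  edges meet $Z'$.

  Let $W_i = \{ z \notin Z \cup Z' : i(z) = i \}$. A vertex of $W_i$
  has at most $3D + D/4$ nonneighbors outside $V_i$. Hence the
  endpoints of any edge in $H[W_i]$ have at least $5D$ common
  neighbors in each $V_j$ with $j \neq i$. Apply the claim to these
  common neighborhoods, with $U_i = V_i$, and average over the edges
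  of $H[W_i]$. If this graph has any edges, we obtain a single copy of
  $K_r(\ell)$ whose $r-1$ parts outside $V_i$ have a common
  neighborhood $Y$ spanning a positive constant fraction of them. Now
  $\sizeof{Y} \geq \ell$ and $H[Y]$ is $M$-free, so $H[Y]$ has at most
  $\ex(n,M)$ edges. It follows that the set $E^*$ of edges of $H$ that
  meet $Z'$ or lie inside some $W_i$ has size $O(\ex(n,M))$.
  \medskip

  It remains to bound $\sizeof{Z}$. A typical vertex outside $V_1$ has
  at least $x - 3D/2$ neighbors in $V_1$, so it is not in $W_1$. Thus
  $\sizeof{W_1 \cup Z \cup Z'} \leq x + o(n)$. Let $P$ consist of the
  edges of $G$ crossing the partition
  $W_1 \cup Z \cup Z', W_2, \ldots, W_r$. Among the edges of $G$
  meeting $Z$, the graph $P$ omits at most $\sizeof{Z}(x + o(n))$,
  while $H$ omits at least $\sizeof{Z}(x + 2D) - \sizeof{Z}^2$. Every
  edge of $H - Z$ outside $E^*$ belongs to $P$. Therefore
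  \[ 0 \geq \sizeof{E(P)} - \sizeof{E(H)} \geq D\sizeof{Z} - \sizeof{E^*}, \]
  and so at most $n\sizeof{Z} \leq 15r\sizeof{E^*}$ edges meet $Z$.
  Deleting these edges and $E^*$ makes $H$ $r$-partite.
\end{proof}

\section{Bounding $\rho_r$ from Below}\label{sec:lower}
Our construction starts from the random pentagon construction of
Balogh, Keevash, and Sudakov~\cite{BKS}. As in \cite{QXG}, we join it
to $r-2$ further sets. In \cite{QXG} these sets are independent; here
they induce dense random graphs, which allows them to be about three
times as large. We write $t_+$ for $\max\{t,0\}$, and begin with a
lemma about cuts in the pentagon.

\begin{lemma}\label{lem:pentagon}
  Let $z \in [0,1]^5$, with indices taken modulo $5$. Put
  $\sigma = \sum_j z_j$ and $\phi(z) = \sigma - \sum_j z_jz_{j+1}$.
  Then
  \[ \phi(z) \geq 1 - \tfrac14(2-\sigma)_+^2 - \tfrac14(\sigma-3)_+^2. \]
\end{lemma}
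\begin{proof}
  When we shift mass between two nonconsecutive coordinates, $\sigma$
  is constant and $\phi$ is affine. We may therefore assume, after a
  rotation, that $z_3, z_4, z_5 \in \{0,1\}$.

  Choose a random set of vertices of $C_5$, including each $j$
  independently with probability $z_j$. The expected number of edges
  leaving this set is $2\phi(z)$. If $z_3, z_4, z_5$ are not all
  equal, then at least two edges always leave it, so
  $\phi(z) \geq 1$. Otherwise, since both sides of the desired
  inequality are invariant under replacing every $z_j$ by $1 - z_j$,
  we may assume that $z_3 = z_4 = z_5 = 0$. Then $\sigma \leq 2$ and
  $\phi(z) = \sigma - z_1z_2 \geq 1 - (2-\sigma)^2/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
  For every $r \geq 2$,
  \[ \rho_r \geq 1 - \frac{1}{2r - 2 + \sqrt{r^2 + (r-2)^2/5}}
     \geq 1 - \frac{1}{3r-2}. \]
\end{theorem}
\begin{proof}
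  Fix real numbers $a$ and $\lambda$ with
  \begin{equation}\label{eq:param}
    a \geq \tfrac12, \qquad 1 \leq \lambda \leq 3a, \qquad
    \tfrac{15}{2}a^2 < 5a\lambda - \lambda^2 + a,
  \end{equation}
  and put $s = 5a + (r-2)(\lambda+1)$. For large $k$, take disjoint
  sets $A_1, \ldots, A_5$ of size $\lfloor ak \rfloor$ and
  $R_1, \ldots, R_{r-2}$ of size $\lfloor (\lambda+1)k \rfloor$, so
  that there are $n = sk + O(1)$ vertices in all. Let
  $A = A_1 \cup \cdots \cup A_5$.

  Form a random graph $F$ by including each pair between $A_j$ and
  $A_{j+1}$ with probability $1/(2a)$, and each pair inside a set
  $R_j$ with probability $1/(\lambda+1)$, all independently. By the
  Chernoff bound, we may fix $F$ so that all degrees are $k + o(k)$
  and the number of edges between any two disjoint sets is within
  $o(k^2)$ of its expectation. Let $G$ be the complement of $F$, so
  that $\delta(G) = (1 - 1/s + o(1))n$. Below, we count vertices in
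  units of $k$ and pairs in units of $k^2$, and we omit $o(1)$ terms.

  Let $B$ consist of all pairs lying inside one of the sets
  $A_j \cup A_{j+1}$ or $R_j$. This graph contains $F$ and has
  independence number $r$. Its complement is therefore a
  $K_{r+1}$-free subgraph of $G$, and the number of pairs it omits is
  \begin{equation}\label{eq:omit}
    \tfrac{15}{2}a^2 + \tfrac12(r-2)(\lambda+1)^2.
  \end{equation}

  We show that every $r$-partite subgraph of $G$ omits more. Consider
  a partition into parts of sizes $x_1, \ldots, x_r$. It splits each
  of the \emph{blocks} $A, R_1, \ldots, R_{r-2}$ into \emph{pieces}.
  Let $h(t) = \frac12(t-\lambda)_+^2$. Define the \emph{cost} of a
  block to be the number of edges of $F$ between its pieces, plus the
  sum of $h(t)$ over the sizes $t$ of its pieces.

  Each block $R_j$ has cost at least $1/2$. Indeed, a piece of size
  $t$ sends out $t(\lambda+1-t)/(\lambda+1)$ edges of $F$. If every
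  piece has size at most $\lambda$, then the cost is at least
  $\frac12\sum t/(\lambda+1) = 1/2$. Otherwise some piece has size
  $\lambda + 1 - u$ with $0 \leq u < 1$, and the cost is at least
  \[ u - \frac{u^2}{\lambda+1} + \frac{(1-u)^2}{2} \geq \frac12. \]

  The block $A$ has cost at least $a$. In the notation of
  Lemma~\ref{lem:pentagon}, a piece containing a fraction $z_j$ of
  each $A_j$ has size $a\sigma$ and sends out $a\phi(z)$ edges of $F$.
  If every piece has $\sigma < 2$, then each has
  $\phi(z) \geq \sigma/2$, and the cost is at least $5a/4$. If some
  piece has $\sigma \geq 2$, then by \eqref{eq:param} the cost is at
  least
  \[ a\phi(z) + h(a\sigma) \geq
     a + \left(\frac{a^2}{2} - \frac{a}{4}\right)(\sigma-3)_+^2 \geq a. \]

  An $r$-partite subgraph of $G$ with these parts omits the
  $\sum_i x_i^2/2$ pairs inside the parts, as well as all crossing
  edges of $F$. We have
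  $x_i^2/2 \geq \lambda x_i - \lambda^2/2 + h(x_i)$, and $h$ is
  superadditive on $[0,\infty)$. The number of omitted pairs is thus
  at least
  \[ \lambda s - \frac{r\lambda^2}{2} + a + \frac{r-2}{2}
     = 5a\lambda - \lambda^2 + a + \tfrac12(r-2)(\lambda+1)^2, \]
  which exceeds \eqref{eq:omit}. Hence $\ex(G,K_{r+1}) > p_r(G)$ for
  large $k$, and $\rho_r \geq 1 - 1/s$.
  \medskip

  Finally we choose the parameters. Put $\xi = \frac52a - 1$ and
  $\eta = \sqrt5(\lambda - \frac52a)$. The last condition in
  \eqref{eq:param} becomes $\xi^2 + \eta^2 < 1$, and
  \[ s = 2r - 2 + r\xi + (r-2)\eta/\sqrt5. \]
  Let $(\xi,\eta)$ approach the unit circle along the ray through
  $(r, (r-2)/\sqrt5)$. Eventually $\xi > 0.9$ and
  $0 \leq \eta < 0.44$, so the other conditions in \eqref{eq:param}
  hold, and $s$ tends to $2r - 2 + \sqrt{r^2 + (r-2)^2/5}$.
\end{proof}

Corollary~\ref{cor:main} and Theorem~\ref{thm:lower} show that
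$r(1-\rho_r)$ lies between $1/14$ and $1/(2+\sqrt{6/5}) + o(1)$. We
have not tried to optimize the constant $14$, and we know of no better
construction than the one above. This suggests the following
conjecture.
\begin{conjecture}
  As $r \to \infty$, we have $r(1-\rho_r) \to 1/(2+\sqrt{6/5})$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{Allen} P.~Allen, \emph{Dense $H$-free graphs are almost
  $(\chi(H)-1)$-partite}, Electron. J. Combin. \textbf{17} (2010), R21.
\bibitem{ASS} N.~Alon, A.~Shapira, and B.~Sudakov, \emph{Additive
  approximation for edge-deletion problems}, Ann. of Math. (2)
  \textbf{170} (2009), 371--411.
\bibitem{AES} B.~Andr\'asfai, P.~Erd\H os, and V.~T.~S\'os, \emph{On
  the connection between chromatic number, maximal clique and minimal
  degree of a graph}, Discrete Math. \textbf{8} (1974), 205--218.
\bibitem{BKS} J.~Balogh, P.~Keevash, and B.~Sudakov, \emph{On the
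  minimal degree implying equality of the largest triangle-free and
  bipartite subgraphs}, J. Combin. Theory Ser. B \textbf{96} (2006),
  919--932.
\bibitem{BSTT} A.~Bondy, J.~Shen, S.~Thomass\'e, and C.~Thomassen,
  \emph{Density conditions for triangles in multipartite graphs},
  Combinatorica \textbf{26} (2006), 121--131.
\bibitem{Erdos70} P.~Erd\H os, \emph{On the graph theorem of Tur\'an}
  (in Hungarian), Mat. Lapok \textbf{21} (1970), 249--251.
\bibitem{Erdos} P.~Erd\H os, \emph{On some problems in graph theory,
  combinatorial analysis and combinatorial number theory}, Graph
  Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984,
  pp.~1--17.
\bibitem{EFR} P.~Erd\H os, P.~Frankl, and V.~R\"odl, \emph{The
  asymptotic number of graphs not containing a fixed subgraph and a
  problem for hypergraphs having no exponent}, Graphs Combin.
  \textbf{2} (1986), 113--121.
\bibitem{ES} P.~Erd\H os and M.~Simonovits, \emph{Supersaturated
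  graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.
\bibitem{Furedi} Z.~F\"uredi, \emph{A proof of the stability of
  extremal graphs, Simonovits' stability from Szemer\'edi's
  regularity}, J. Combin. Theory Ser. B \textbf{115} (2015), 66--71.
\bibitem{Haxell} P.~E.~Haxell, \emph{A note on vertex list colouring},
  Combin. Probab. Comput. \textbf{10} (2001), 345--347.
\bibitem{King} A.~D.~King, \emph{Hitting all maximum cliques with a
  stable set using lopsided independent transversals}, J. Graph Theory
  \textbf{67} (2011), 300--305.
\bibitem{NS} S.~Norin and Y.~R.~Sun, \emph{Triangle-independent sets
  vs.\ cuts}, arXiv:1602.04370.
\bibitem{Puleo} G.~J.~Puleo, \emph{On a conjecture of Erd\H os,
  Gallai, and Tuza}, J. Graph Theory \textbf{80} (2015), 12--17.
\bibitem{QXG} B.~Qian, C.~Xie, and G.~Ge, \emph{On the minimal degree
  condition of graphs implying some properties of subgraphs},
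  arXiv:2102.01338.
\bibitem{Reed} B.~Reed, \emph{$\omega$, $\Delta$, and $\chi$},
  J. Graph Theory \textbf{27} (1998), 177--212.
\bibitem{Simonovits} M.~Simonovits, \emph{A method for solving
  extremal problems in graph theory, stability problems}, Theory of
  Graphs (Tihany, 1966), Academic Press, 1968, pp.~279--319.
\bibitem{WW} I.~M.~Wanless and D.~R.~Wood, \emph{A general framework
  for hypergraph coloring}, SIAM J. Discrete Math. \textbf{36} (2022),
  1663--1677.
\bibitem{Zykov} A.~A.~Zykov, \emph{On some properties of linear
  complexes} (in Russian), Mat. Sbornik N.S. \textbf{24(66)} (1949),
  163--188.
\end{thebibliography}
\end{document}
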